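# Liveness and MITL Model Checking for All Generalized Timed Automata, up to Any Jitter

Claude

*Autonomous unpublished manuscript*

## Abstract

Generalized timed automata (GTA) extend timed automata with future clocks, and they are a concise target for Metric Interval Temporal Logic (MITL). The model is undecidable, and the known algorithms apply to a syntactic fragment, the safe GTA. We show that an arbitrarily small imprecision of the clocks makes this restriction unnecessary. Given any GTA, an MITL formula and $\varepsilon>0$, our algorithm proves either that the automaton satisfies the formula, or that it violates the formula when its clocks may mismeasure each delay by $\varepsilon$. The formula is interpreted exactly, and clock values are unbounded.

The algorithm rests on a theorem about hybrid automata with linear guards whose updates generate a finite monoid. We compute a semilinear relation that contains the reachability relation and is contained in the reachability relation under drift $\varepsilon$. Earlier results of this kind need a bounded state space. We also show that both hypotheses are necessary. A single curved guard, or any infinite monoid of updates, makes verification undecidable even up to a constant drift.

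## 1 Introduction

Real-time model checking rests on two restrictions. Systems are modelled by timed automata [3], because slightly richer models are undecidable [14]. Specifications are written in MITL, which stays decidable by forbidding punctual intervals [4]. Generalized timed automata [1] offer one formalism for both sides. Besides ordinary clocks they have *future clocks*, which are released to a guessed negative value and grow towards $0$. Akshay, Gastin, Govind and Srivathsan [2] translate MITL into GTA and give a liveness algorithm, which together yield an MITL model checker.

These algorithms require the automaton to be *safe*: a future clock that is compared with other future clocks may be released only when it is $0$ or $-\infty$. To see why, consider the following program on future clocks $x$ and $z$, taken from [1], where $[z]$ releases $z$:
$$[z];\ z=x-1;\ [x];\ x=z .$$
It postpones the event predicted by $x$ by one time unit. Distances between predicted events can therefore serve as counters, and reachability is undecidable.

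This argument needs perfect clocks. It is natural to ask whether relaxing punctuality, which works so well for specifications, also works for systems. So suppose that every clock may mismeasure every delay by $\varepsilon$. The automaton does not become finite-state. If it postpones $x$ on each $a$, and then reads one $b$ per time unit until $x$ expires, it accepts $a^nb^m$ only when $m$ is at most a constant times $n$. It can also hold quantities of very different magnitudes at once, and a release can move a clock arbitrarily far without any additional error. Nevertheless, the answer is positive. Our results are the following.

- **Liveness and MITL model checking are decidable for all GTA, up to any jitter** (Theorem 13). The largest jitter under which a GTA satisfies a formula can be computed to any precision.
- **The reachability relation of a linear hybrid automaton is semilinear, up to any drift**, if its updates generate a finite monoid (Theorem 2). Variables may be unbounded, rates may have either sign, guards are arbitrary polyhedra, and no minimal delay between switches is assumed. This covers stopwatch automata, counter machines, and automata that copy one variable to another.
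- **This is the exact limit** (Theorem 15). For polynomial guards and affine updates, reachability up to drift is decidable if and only if the guards are piecewise linear and the updates generate a finite monoid.

The hope that noise restores decidability is an old one. Puri [18] studied drift in timed automata. Henzinger and Raskin [15] showed that a topological notion of robustness leaves rectangular automata undecidable. Positive results were obtained by Fränzle [12], Asarin and Bouajjani [5], Ratschan [19] and Gao et al. [13]. To our knowledge, all of them require a bounded state space or a bounded number of steps, so that finite precision leaves finitely many cases. No such argument applies to the example above. Closest in spirit to our proof is the approximate comparison of distance automata by Colcombet and Daviaud [10]. There the error is measured against the length of the whole word. Here a short part of a long run may only commit a small error, so all scales must be controlled at once.

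We prove decidability only, and claim no elementary complexity bound. For safe GTA, the algorithm of [2] answers the exact question and is far cheaper.

**Organization of the paper.** Section 2 defines the models. Section 3 proves the theorem on hybrid automata, and Section 4 applies it to GTA. Section 5 contains the undecidability results.

## 2 Preliminaries

We use the maximum norm. Coefficients are rational, except in Section 5. A set is *semilinear* if it is first-order definable in $(\mathbb R,+,<,1)$; it may also have components ranging over finite sets. By quantifier elimination, semilinear sets are effectively finite unions of convex polyhedra, where strict inequalities are allowed. We use the following result.

**Theorem 1** ([6]). *Given a semilinear binary relation, one can decide whether there is an infinite sequence $a_1,a_2,\dots$ such that $a_i$ is related to $a_j$ for all $i<j$.*

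In [6] the $a_i$ must be distinct. An unconstrained extra coordinate removes this requirement.

**GTA syntax.** A GTA $\mathcal A$ [1, 2] has finitely many states, some of them accepting, and finitely many history and future clocks. Initial conditions are pairs of a state and a guard. A transition carries a letter and a *program*, which is a sequence of guards, changes and renamings.

- A guard is a conjunction of constraints $x-y<c$ or $x-y\le c$, where $x,y$ are clocks or $0$.
- A change resets some history clocks to $0$ and releases some future clocks to arbitrary values.
- A renaming permutes clocks of the same kind.

We make no safety assumption.

**GTA semantics.** A valuation maps history clocks to $[0,+\infty]$ and future clocks to $[-\infty,0]$. A constraint that involves an infinite value is evaluated by a fixed convention, independent of the finite values.

Let $\rho\ge0$. A step *with jitter $\rho$* from a valuation $v$ has a delay $\delta\geq 0$. It chooses a valuation $u$ with the same infinite values as $v$, such that
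$$|u(x)-v(x)-\delta|\le\rho\quad\text{for every finite clock }x,$$
and then executes the program of a transition from $u$. Let $\mathcal L_\rho(\mathcal A)$ be the set of non-Zeno timed words that have a run with jitter $\rho$ visiting accepting states infinitely often. Then $\mathcal L_0(\mathcal A)$ is the usual language.

MITL has its pointwise semantics. We only need that the non-Zeno words violating a formula are accepted by a computable timed Büchi automaton [4, 9].

**Hybrid automata.** A *hybrid automaton* $\mathcal H$ has $d$ real variables and finitely many locations. A location $q$ has an invariant, which is a convex polyhedron, and a nonempty bounded polytope $\mathrm{Flow}(q)$ of velocities. An edge has a polyhedral guard and an affine update $f$.

A configuration is a pair $s=(q,x)$ with $x$ in the invariant of $q$. A *delay* of duration $t>0$ adds $tu$ to $x$, for some $u\in\mathrm{Flow}(q)$. A *switch* follows an edge whose guard contains $x$, replaces $x$ by $f(x)$, and takes no time. A run is a finite sequence of such steps. It visits all intermediate points of its delays, and we split delays freely.

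Let $R(\mathcal H)$ be the set of triples $(s,s',T)$ such that some run of duration $T$ leads from $s$ to $s'$. The automaton $\mathcal H_\varepsilon$, with *drift* $\varepsilon$, has the velocities $\mathrm{Flow}(q)+[-\varepsilon,\varepsilon]^d$. Its guards and updates remain exact. Note that $(\mathcal H_\gamma)_\varepsilon=\mathcal H_{\gamma+\varepsilon}$.

**Gap problems.** An algorithm for *reachability up to drift* receives $\mathcal H$, an initial configuration, a target location and $\varepsilon>0$. It must output a true statement among "the target is unreachable in $\mathcal H$" and "the target is reachable in $\mathcal H_\varepsilon$". At least one of them always holds. The other gap problems below are understood in the same way.

## 3 Reachability for hybrid automata under drift

**Theorem 2.** *Given $\varepsilon>0$ and a hybrid automaton $\mathcal H$ whose updates generate a finite monoid, one can compute a semilinear relation $S$ with*
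$$R(\mathcal H)\subseteq S\subseteq R(\mathcal H_\varepsilon).$$

Thus reachability is decidable up to drift. So is the existence of a time-divergent Büchi run: apply Theorem 1 to the pairs of $S$-reachable accepting configurations that $S$ relates with $T\ge1$.

The gap cannot be removed. Take a counter machine, written as a hybrid automaton with constant rates. Replace each variable of rate $c$ by two variables of rates $c+\varepsilon$ and $c-\varepsilon$, which the invariants force to be equal. Under drift $\varepsilon$, both must have rate exactly $c$.

**Overview of our solution.** Two counters are dangerous when one can be stored while the other is used. Under drift, a computation of duration $T$ may change every variable by $\varepsilon T$, so it forgets all quantities much smaller than $T$. We make this precise by showing that a run of duration $T$ can be steered through one of finitely many types of configuration at scale $T$.

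Cutting a long run at such configurations gives a system with one unbounded parameter, the current scale, and this system can be accelerated. The pieces between the cuts involve fewer independent guards, so we can argue by induction.

### 3.1 From finite monoids to resets

Let $x[Z]$ be the vector $x$ with the coordinates in $Z$ set to $0$, and let $P_Z$ be the matrix of this *reset*. Finite monoids of updates are familiar from acceleration [11]. We reduce them to resets using the interval decomposition of a sequence of linear maps, as in persistent homology [20].

**Lemma 3.** *Given a finite monoid $\mathcal M$ of $d\times d$ matrices, one can compute a finite set $\mathbb B$ of invertible matrices with the following property. For all $M_1,\dots,M_n\in\mathcal M$ there are $B_0,\dots,B_n\in\mathbb B$ and sets $Z_i$ such that $M_iB_{i-1}=B_iP_{Z_i}$ for all $i$.*

*Proof.* Let $\mathcal K_i$ be the chain of subspaces consisting of $0$, the kernels $\ker(M_j\cdots M_{i+1})$ for $i<j\le n$, and $\mathbb R^d$. Only finitely many chains can occur. A basis is *adapted* to a chain if every member of the chain is spanned by basis vectors.

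Suppose that the columns of $B_{i-1}$ are adapted to $\mathcal K_{i-1}$. Their nonzero images under $M_i$ form a basis of $W=\operatorname{im}M_i$. This basis is adapted to the subspaces $W\cap K$ for $K\in\mathcal K_i$, because $M_i^{-1}K\in\mathcal K_{i-1}$. For consecutive members $K'\subset K''$ of $\mathcal K_i$, add a fixed basis of a complement of $K'+(W\cap K'')$ in $K''$. The result is a basis adapted to $\mathcal K_i$. Let $Z_i$ be the positions of the columns sent to $0$, and put the new vectors in these positions. This defines $B_i$. We obtain $B_0$ in the same way with $W=0$.

The new vectors depend only on $W$ and on the chain, so they come from a finite set. Every column is the image of one of them under an element of $\mathcal M$. ∎

Apply the lemma to the linear parts of the monoid of updates. We write $x=a+By$ and store $a$ and $B$ in the location. Here $B\in\mathbb B$, and $a$ is the image of $0$ under the updates performed so far. An edge whose update $f$ has linear part $M$ may lead from $(a,B)$ to $(f(a),B')$, resetting the set $Z$ of $y$-variables, whenever $MB=B'P_Z$.

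The runs of $\mathcal H$ are exactly the images of the runs of this new automaton. A drift $\gamma$ on $y$ is a drift of at most $\gamma\max_{B}\|B\|$ on $x$. So it suffices to prove Theorem 2 when all updates are resets.

### 3.2 Remote runs

Fix such an automaton $\mathcal H$ and $\varepsilon\le1$. Let $\sigma\ge1$ bound the norm of all velocities of $\mathcal H_1$. The notation $O(\cdot)$ and the word "bounded" refer to computable constants that do not depend on the run.

A *form* is an affine function $h$. Its linear part $h^\circ$ is scaled so that $|h^\circ(u)|\le\|u\|$. Let $\Phi$ consist of the forms compared with $0$ in guards and invariants, together with the coordinates of the resettable variables. We close $\Phi$ under composition with resets of these variables.

The *rank* $k$ of $\mathcal H$ is the dimension of the span of the linear parts of $\Phi$. Let $L$ be their common kernel. Translating a run by a vector of $L$ gives a run. The orthogonal projection $\pi$ onto $L$ is unaffected by resets. The *weight* of a run of duration $t$ from $x$ to $x'$ is $(t,\pi(x'-x))$, and its norm is at most $d\sigma t$.

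**Lemma 4.** *Consider a run of $\mathcal H_\gamma$, with $\gamma\le1$, whose weight is within $\eta T$ of $(T,z)$, where $T>0$, $z\in L$ and $\eta<1$. Some run of $\mathcal H_{\gamma+(\sigma+1)\eta}$ from the same configuration has weight $(T,z)$ and visits the same configurations modulo $L$.*

*Proof.* Stretch time uniformly to duration $T$, which changes velocities by at most $\sigma\eta$. Then add a constant velocity in $L$ of norm at most $\eta$. ∎

Call $x$ a *vertex* if the forms of $\Phi$ that vanish at $x$ have rank $k$. Let $V$ be the set of vertices and of their images under resets. It is a nonempty finite union of cosets of $L$. The *height* of $x$ is
$$\mathrm{ht}(x)=\min_{a\in V}\max_{h\in\Phi}|h^\circ(x-a)|.$$
The height is $1$-Lipschitz and vanishes exactly on $V$. Resets do not increase it, since $\Phi$ and $V$ are closed under resets.

If $k$ independent forms have absolute value at most $t$ at $x$, then comparing $x$ with their common zero gives $\mathrm{ht}(x)\le\kappa t$, for a computable $\kappa$. Put
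$$K_0=2\kappa\sigma+1,\qquad K=K_0+2\sigma .$$
For $\tau>0$, a run is *$\tau$-remote* if it lasts at most $\tau$ and has height at least $K_0\tau$ throughout.

A *local automaton* $\mathcal N$ is given by three things:

- a set $N\subseteq\Phi$ of rank less than $k$;
- a sign for each form outside $N$;
- a set $Y$ of resettable variables whose coordinates belong to $N$.

It is obtained from $\mathcal H$ by evaluating the constraints on forms outside $N$ according to the signs, and deleting the edges that reset a variable outside $Y$. Its rank is less than $k$.

A run of $\mathcal N_1$ from $x$ of duration at most $t$ stays within distance $r=\sigma t+\max_{i\in Y}|x_i|$ of $x$. We say that $\mathcal N$ *fits* $(x,t)$ if every form outside $N$ has the prescribed sign at $x$ and absolute value greater than $r$. In that case, for $\gamma\le1$, all such runs of $\mathcal N_\gamma$ are runs of $\mathcal H_\gamma$.

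**Lemma 5.** *Let $\gamma\le1$. From a $\tau$-remote run of $\mathcal H_\gamma$ one can remove at most $d$ switches so that the following holds. Every sub-run of a remaining part, starting at $x$ and lasting $t$, is a run of $\mathcal N_\gamma$ for a local automaton $\mathcal N$ that fits $(x,t)$ with $r\le2\sigma\tau$.*

*Proof.* Remove the switches that reset some variable for the first time. Let $Y$ be the variables reset in the sub-run. They were also reset earlier, so $|x_i|\le\sigma\tau$ for $i\in Y$, and $r\le2\sigma\tau$. Take $N=\{h\in\Phi:|h(x)|\le2\sigma\tau\}$. Its rank is less than $k$ because $\mathrm{ht}(x)>2\kappa\sigma\tau$. The other forms keep their signs along the sub-run. ∎

We can now state what is proved by induction. Let $\Psi$ be a finite set of forms, $G\subset\mathbb Q^2$ a finite set, and $\Theta>0$. A *type* $\nu$ consists of a location and a map $\Psi\to G\cup\{-\infty,+\infty\}$. For $\lambda>0$, let $X(\nu,\lambda)$ be the set of configurations in that location such that, for all $h\in\Psi$,
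$$h(x)=b+r\lambda\ \text{ if }\nu(h)=(b,r),\qquad \pm h(x)>\Theta\lambda\ \text{ if }\nu(h)=\pm\infty .$$

**Proposition 6.** *For every automaton $\mathcal H$ with resets and every $\varepsilon>0$:*

*(a) One can compute a semilinear $S$ with $R(\mathcal H)\subseteq S\subseteq R(\mathcal H_\varepsilon)$.*

*(b) Given $\Psi$ and $\Theta$, one can compute $G$ and $\beta_0>1$ with the following property. For each $(s,s',T)\in R(\mathcal H)$ with $T>0$ there is a type $\nu$ such that, for every $\lambda$ within a factor $\beta_0$ of $T$, some run of $\mathcal H_\varepsilon$ from $s$ to $s'$ of duration $T$ visits $X(\nu,\lambda)$.*

We assume the proposition for all ranks below $k$ and prove it for $\mathcal H$. When $k=0$ there are no remote runs and no local automata, and the argument below uses no hypothesis.

Put $\gamma=\varepsilon/8$. Apply (a) to each $\mathcal N_\gamma$ with tolerance $\gamma$, and keep the triples that $\mathcal N$ fits. By Lemma 5, a bounded composition of these relations and of single steps yields a semilinear relation
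$$S_0\subseteq R(\mathcal H_{2\gamma})$$
that covers every concatenation of at most four remote runs and single steps of $\mathcal H_\gamma$.

### 3.3 The graph of cuts

**Blocks.** Take a run of $\mathcal H$. Split its delays so that each one lies in $V$ or meets $V$ only at its endpoints. The endpoints of steps that lie in $V$ are called *contacts*. Removing the steps incident to contacts leaves sub-runs that avoid $V$.

We divide each such sub-run into *blocks*, from left to right. A block ends at the first point where the least height seen in the block is at most $K$ times the time spent in it. A block of duration $\tau$ has two properties.

- **(B1)** Its height is at least $K\tau$ throughout, except possibly after a final switch.
- **(B2)** Its final height is at most $(K+\sigma)\tau$.

So $\tau>0$, and the next block lasts at most $2\tau$. There are finitely many blocks, since the height is bounded away from $0$ on the sub-run. The *remainder* after the last block satisfies (B1) for its own duration, so it is remote.

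**Cuts.** Let $\Psi$ be the closure under resets of $\Phi$ and of the forms $x\mapsto h^\circ(x-a)$, for $h\in\Phi$ and $a\in V$. Let $\Theta=4K+6\sigma$.

By Lemma 5, the first half of a block of duration $\tau$ contains a sub-run of duration $\tau/(2d+2)$ of a fitting local automaton. Apply (b) to that automaton, with tolerance $\gamma$, forms $\Psi$ and threshold $(2d+2)\Theta$. After rescaling, we obtain a finite set of types and a rational $\beta>1$ with $\beta^4\le2$ such that:

> Each block has a type $\nu$ with the following property. For every $\lambda$ within a factor $\beta^4$ of $\tau$, the block can be replaced by a run of $\mathcal H_\gamma$, with the same ends and duration, that visits $X(\nu,\lambda)$ in its first half.

We call this visit the *cut* of the block. The replaced sub-run stays within $2\sigma\tau$ of its starting point. So the new block is still $\tau$-remote, up to a final switch. In particular the cut has height at least $\lambda/2$, and we add this condition to the definition of $X(\nu,\lambda)$. These sets are invariant under $L$.

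A configuration at a cut may contain huge values that its type does not record. The next lemma shows that they are erased before the block ends. Call a type $\nu$ *rigid* if, for every $\mu$, the set $X(\nu,\mu)$ is contained in one coset of $L$.

**Lemma 7.** *From any configuration of $X(\nu,\lambda)$, the steps that follow the cut lead to the end of the block modulo $L$, along a run that is $\tau$-remote up to a final switch. If the block is preceded by a block of duration at most $2\tau$, then $\nu$ is rigid.*

*Proof.* Let $y$ be the cut and let $y'\in X(\nu,\lambda)$. After the same steps they become $y[Z]+u$ and $y'[Z]+u$, with $\|u\|\le\sigma\tau$. As $\Psi$ is closed under resets, each $h\in\Psi$ either takes the same value at both points, or has the same sign at both and absolute value above $\Theta\lambda-\sigma\tau>(K+\sigma)\tau$.

So the two points satisfy the same guards and invariants, and their heights agree up to that bound. At the end, (B2) gives $a\in V$ such that all forms $h^\circ(x-a)$ are below the bound. These forms then agree, so the two points differ by a vector of $L$.

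In the second situation, $\mathrm{ht}(y)\le2(K+\sigma)\tau+\sigma\tau\le\Theta\lambda$. So for some $a\in V$, the type $\nu$ prescribes exact values for all the forms $h^\circ(x-a)$. ∎

**Nodes and edges.** A *node* $n$ is either a *cut node* $(\nu,\lambda)$, whose *scale* is $\lambda$, or one of the finitely many *contact nodes* $(q,a+L)$ with $a\in V$. It denotes a set $X(n)$ of configurations.

Write $n\Rightarrow n'$ with weight $w$ if, from every configuration of $X(n)$, some run of $\mathcal H_{2\gamma}$ of weight $w$ leads into $X(n')$. This relation is transitive, and weights add up. There is an *edge* from $n$ to $n'$ of weight $w$ if $X(n)\neq\emptyset$ and the same holds with $S_0$ in place of $R(\mathcal H_{2\gamma})$. The edge relation is semilinear.

For types $\nu,\nu'$, let $P_{\nu\nu'}$ be the semilinear set of pairs $(\lambda,\lambda')$ such that:

- $\lambda'\le3\lambda$, and
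- for all $\mu,\mu'$ within a factor $\beta^3$ of $\lambda,\lambda'$ respectively, there is an edge from $(\nu,\mu)$ to $(\nu',\mu')$ of duration at most $4\mu$.

The graph $\Gamma$ has the contact nodes and the cut nodes with scale in $\beta^{\mathbb Z}$. It has all edges between these nodes that are incident to a contact node. Between cut nodes $(\nu,\lambda)$ and $(\nu',\lambda')$, it has the edges of duration in $[\lambda/4,4\lambda]$, provided that $(\lambda,\lambda')\in P_{\nu\nu'}$.

Every run of $\mathcal H$ gives a path in $\Gamma$. Choose for each block a scale in $\beta^{\mathbb Z}$ within a factor $\beta$ of its duration, replace the block accordingly, and list the contacts and cuts in order. The portion between two consecutive ones consists of at most four remote runs and steps. By Lemma 7 and translation invariance, it gives an edge of the same weight. Between the cuts of consecutive blocks, of durations $\tau$ and $\tau'\le2\tau$, the portion lasts between $\tau/2$ and $2\tau$. The same holds for all nearby choices of the two scales, which gives membership in $P_{\nu\nu'}$.

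The graph $\Gamma$ has the following property.

> $(*)$ In a simple path or simple cycle, the edges of duration at most $\theta$ have total duration $O(\theta)$.

Indeed, boundedly many of these edges are incident to contact nodes. The others leave distinct nodes of scale at most $4\theta$, so their durations are bounded by a geometric series.

At very small and very large scales, edges can be rescaled.

**Lemma 8.** *One can compute $\theta_0<\theta_1$ such that the following holds for each of the two regimes $U=(0,\theta_0]$ and $U=[\theta_1,\infty)$. Suppose that $(\lambda,r\lambda)\in P_{\nu\nu'}$ and that $\lambda,r\lambda,\mu,r\mu\in U$. Then for every $\xi\in[1/\beta,\beta]$ there is an edge from $(\nu,\mu)$ to $(\nu',\xi r\mu)$ of duration at most $4\mu$.*

*Proof.* It suffices to find a point of $P_{\nu\nu'}$ whose coordinates are within a factor $\beta$ of $(\mu,r\mu)$. Near the origin, $P_{\nu\nu'}$ coincides with a cone, which settles the small regime.

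For the large regime, take one convex polyhedron of $P_{\nu\nu'}$ that contains $(\lambda,r\lambda)$. Let $C$ be its recession cone and $p$ a fixed point of it. The polyhedron contains $p+C$, and $(\lambda,r\lambda)=c+e$ with $c\in C$ and $\|e\|=O(1)$. So it contains
$$p+\tfrac\mu\lambda c=(\mu,r\mu)+p-\tfrac\mu\lambda e .$$
The relative error in each coordinate is $O(1/\theta_1)$. ∎

We can now describe which nodes are connected, ignoring the exact weights.

**Lemma 9.** *One can compute a semilinear relation $\mathrm{Conn}(n,n',\theta)$ such that:*

1. *it holds if $\Gamma$ has a path from $n$ to $n'$ whose edges all last at most $\theta$;*
2. *it implies $n\Rightarrow n'$ with duration $O(\theta)$.*

*Proof.* Fix a regime $U$. Consider the graph on types that has an arc from $\nu$ to $\nu'$ with label $j\in\mathbb Z$ whenever $(\lambda,\beta^j\lambda)\in P_{\nu\nu'}\cap U^2$ for some $\lambda$. The ratios $\lambda'/\lambda$ on $P_{\nu\nu'}\cap U^2$ form a finite union of intervals, bounded by $3$. So each set of labels is computable, and is a finite set, possibly together with all sufficiently negative integers. By Parikh's theorem, the set $D_{\nu\nu'}$ of label sums along paths is effectively Presburger definable.

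We claim that there are a semilinear set $\Lambda_{\nu\nu'}\supseteq\{\beta^j:j\in D_{\nu\nu'}\}$ and a constant $M\ge1$ with the following property. If $r\in\Lambda_{\nu\nu'}$ and
$$[\min(\lambda,r\lambda)/M,\ M\max(\lambda,r\lambda)]\subseteq U,$$
then $(\nu,\lambda)\Rightarrow(\nu',r\lambda)$ with duration $O(\max(\lambda,r\lambda))$. There are three cases.

- For a single value $r=\beta^j$, fix a path with sum $j$ and apply Lemma 8 to its arcs.
- If $D_{\nu\nu'}$ is unbounded above, fix a path containing a cycle of sum $p>0$. By varying $\xi$, one turn of the cycle multiplies the scale by any factor in $[\beta^p,\beta^{p+1}]$. Iterating gives every sufficiently large $r$. The scales grow geometrically, which bounds the duration.
- If $D_{\nu\nu'}$ is unbounded below, some path contains a cycle of negative sum or an arc with arbitrarily negative labels. The first situation is symmetric to the previous case. In the second, the choice of that label and of $\xi$ gives every sufficiently small $r$.

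Let $\Lambda_{\nu\nu'}$ consist of the intervals so obtained and the finitely many remaining values $\beta^j$. This proves the claim. We take one $M$ for both regimes and all types.

Call $[\theta_0/M,3M\theta_1]$ the *band*. A path as in item 1 can be taken simple. It then visits contact nodes and scales in the band boundedly often. An edge between cut nodes at most triples the scale, so the path cannot climb from below the band to above it without such a visit. Hence it consists of boundedly many single edges and segments that lie entirely below, or entirely above, the band.

The end scales of such a segment satisfy $\lambda'/\lambda\in\Lambda_{\nu\nu'}$ and $\lambda,\lambda'\le12\theta$. Define $\mathrm{Conn}$ as the corresponding bounded composition of edges of duration at most $\theta$ and of pairs on one side of the band that satisfy these conditions. ∎

### 3.4 Proof of Proposition 6(a)

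Call $(n,n',w,e)$ an *estimate* if $n\Rightarrow n'$ with some weight within $e$ of $w$. Consecutive estimates can be added. One may also replace $(w,e)$ by $(\tilde w,\tilde e)$ if $\tilde e\ge e+\|w-\tilde w\|$.

The *basic* estimates are the edges, with $e=0$, and the estimates $(n,n',0,O(\theta))$ given by $\mathrm{Conn}(n,n',\theta)$. Let $\eta>0$ be a small rational. The constants in $O(\cdot)$ below do not depend on $\eta$.

**Lemma 10.** *One can compute a semilinear family of estimates that contains $(n,n',w,O(\eta)T)$ for every path of $\Gamma$ from $n$ to $n'$ with weight $w$ and duration $T$.*

*Proof.* We first treat loops. Take a simple cycle at $n$ with weight $w$ and duration $t>0$. At most $1/\eta$ of its edges last more than $\eta t$. By $(*)$, the others have total duration $O(\eta t)$. Replace each stretch of these short edges by $\mathrm{Conn}$, taking for $\theta$ the duration of the stretch. This derives $(n,n,w,O(\eta t))$ from at most $2/\eta+1$ basic estimates.

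Fix a finite $\eta$-net of the vectors $(1,z)$ with $z\in L$ and $\|z\|\le d\sigma$. For some $g$ in the net we have $\|w-tg\|\le\eta t$, which gives the estimate $(n,n,tg,O(\eta t))$. Repeating it $\lfloor a/t\rfloor$ times gives, for every real $a\ge0$, the *loop estimate*
$$(n,\ n,\ ag,\ O(\eta a+t)).$$
Consider all loop estimates obtained in this way from any estimate $(n,n,tg,O(\eta t))$ that is derivable from $2/\eta+1$ basic ones. They form a semilinear family, because $g$ ranges over a finite set.

Now take an arbitrary path. If $T=0$, use $\mathrm{Conn}(n,n',0)$. Otherwise, for $0\le j<\lceil4/\eta\rceil$, let $\vartheta_j=2^{-j-1}\eta T$ and let $N_j$ count the edges longer than $\vartheta_j$. An edge of duration $t$ contributes at most $2t$ to $\sum_j\vartheta_jN_j$, so this sum is at most $2T$. Hence some $\theta=\vartheta_j$ and $N=N_j$ satisfy
$$\theta(N+1)\le\eta T .$$
Moreover $N\le T/\theta$ is bounded in terms of $\eta$. We keep the $N$ long edges as they are.

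Each of the at most $N+1$ remaining stretches decomposes into a simple path and simple cycles, each of duration $O(\theta)$ by $(*)$. By Carathéodory's theorem, the total weight of these cycles equals $\sum_i\alpha_iw_i$, with $\alpha_i\ge0$, for at most $d+1$ of them. Let $t_i>0$ be their durations.

Choose a node on each of these cycles. Join the start of the stretch, these nodes in order of occurrence, and the end of the stretch by $\mathrm{Conn}(\cdot,\cdot,\theta)$. At the $i$-th node insert the loop estimate with $a=\alpha_it_i$. This estimates the weight of the stretch with an error of $O(\theta)$ plus $O(\eta)$ times its duration.

The total error is $O(\eta)T$, and the number of basic and loop estimates used is bounded in terms of $\eta$. All such bounded combinations form the required family. ∎

Let $S$ consist of $S_0$ and of the triples $(s,s',T)$, with $s=(q,x)$ and $s'=(q',x')$, for which there are nodes $n,n'$ and weights with $w_0+w+w_1=(T,\pi(x'-x))$ such that:

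- $S_0$ leads from $s$ into $X(n)$ with weight $w_0$;
- the family of Lemma 10 contains $(n,n',w,e)$ for some $e\le O(\eta)T$;
- $S_0$ leads from every configuration of $X(n')$ into $s'+L$ with weight $w_1$.

This relation is semilinear. A run of $\mathcal H$ without contacts or blocks is remote, so it is covered by $S_0$. Any other run is covered by its path in $\Gamma$, where Lemma 7 gives the third condition. So $R(\mathcal H)\subseteq S$.

Conversely, the three conditions give a run of $\mathcal H_{2\gamma}$ from $s$ into $s'+L$ whose weight is within $O(\eta)T$ of $(T,\pi(x'-x))$. For $\eta$ small enough, Lemma 4 makes the weight exact within $\mathcal H_{3\gamma}$. The run then ends at $s'$. So $S\subseteq R(\mathcal H_\varepsilon)$. ∎

### 3.5 Proof of Proposition 6(b)

Let $\Psi'$ and $\Theta'$ be the given forms and threshold. We first bring the run into one of two convenient shapes.

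**Lemma 11.** *One can compute $\delta'>0$ and a finite list of cosets of $L$ with the following property. Every run of $\mathcal H$ of duration $T>0$ can be replaced by a run of $\mathcal H_{\varepsilon/2}$, with the same ends and duration, such that one of the following holds.*

- *(E1) It contains a $\delta'T$-remote sub-run of duration $\delta'T$.*
- *(E2) It visits a coset of the list at a time in $[T/3,2T/3]$.*

*Proof.* Let $\delta>0$ be small and put $\delta'=\delta/(K_0+\sigma)$. The list contains the cosets of $V$, and the cosets determined by the rigid types at the scale $\theta_0$ and at the scales in $\beta^{\mathbb Z}\cap[\theta_0,3\theta_1]$.

Decompose the middle third of the run. If it has a contact, then (E2) holds. If a block or the remainder lasts at least $\delta T$, then (E1) holds. Otherwise we get a path of cut nodes whose scales and edge durations are at most $2\delta T$, and whose total duration is at least $T/3-3\delta T$. For $\delta$ small, $(*)$ shows that this path is not simple. So it has a factor that is a simple cycle.

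Call a node of the cycle *rising* if its predecessor does not have a larger scale. By Lemma 7, its type is rigid. If a rising node has its scale in $[\theta_0,3\theta_1]$, then (E2) holds.

Assume that there is no such node. A node $n^*=(\nu,\lambda^*)$ of largest scale is rising, so $\lambda^*<\theta_0$ or $\lambda^*>3\theta_1$. In the second case all scales are at least $\theta_1$, since an edge crossing $\theta_1$ upwards would end in a rising node of scale at most $3\theta_1$. So the cycle lies in one regime. Put $\lambda^+=2\delta T$ in the large regime, and $\lambda^+=\min(2\delta T,\theta_0)$ in the small one.

Let $\mu\in[\lambda^*,\lambda^+]$. By Lemma 8 we can follow the cycle, scaled by $\mu/\lambda^*$, from $(\nu,\mu)$ to $(\nu,\xi\mu)$ for any $\xi\in[1/\beta,\beta]$. By $(*)$ this takes time $O(\mu)$. Spiralling up and then down gives
$$n^*\Rightarrow(\nu,\lambda^+)\Rightarrow n^*$$
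in time $O(\lambda^+)=O(\delta T)$.

Insert this detour at a visit to $n^*$. Since $\nu$ is rigid, the rest of the middle third can still be followed, up to a translation in $L$. For $\delta$ small, Lemma 4 restores the weight of the middle third. We obtain a run of $\mathcal H_{3\gamma}$, with the original ends and duration, that visits $X(\nu,\lambda^+)$ in its middle third.

If $\lambda^+=\theta_0$, then (E2) holds. Otherwise the height at this visit is at least $\delta T$. It is then at least $K_0\delta'T$ during the preceding $\delta'T$ time units, which gives (E1). ∎

In case (E1), Lemma 5 gives a sub-run of duration $\delta'T/(d+1)$ of $\mathcal N_{\varepsilon/2}$, for a fitting local automaton $\mathcal N$. Apply (b) to it with tolerance $\varepsilon/2$, forms $\Psi'$ and threshold $\Theta'(d+1)/\delta'$, and rescale.

In case (E2), let $y$ be the visited point, and let $u\in L$ with $\|u\|\le\varepsilon T/6$. Add to the run the piecewise linear function of time that vanishes at both ends and equals $u$ at the visit. This gives a run of $\mathcal H_\varepsilon$ through $y+u$. It remains to choose $u$.

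Let $N=\{h\in\Psi':|h(y)|\le(2\Theta'+1)T\}$. Choose $h_1,\dots,h_p\in N$ whose linear parts, restricted to $L$, form a basis of the span of those of $N$. Let $r_j$ be a multiple of $1/m$ nearest to $h_j(y)/T$. The equations
$$h_j(y+u)=r_j\lambda\qquad(1\le j\le p)$$
have a solution $u\in L$ of norm $O(T/m+|\lambda-T|)$. This is at most $\varepsilon T/6$ if $m$ is large and $\beta_0\le2$ is close to $1$.

On the coset of $y$, each $h\in N$ differs from a linear combination of the $h_j$ by a constant. So $h(y+u)=b+r\lambda$, where $(b,r)$ comes from a computable finite set and does not depend on $\lambda$. Each form outside $N$ keeps its sign and has absolute value above $2\Theta'T\ge\Theta'\lambda$.

This proves (b). Proposition 6 and Theorem 2 follow. ∎

## 4 Model checking GTA under jitter

A release is a nondeterministic jump of unbounded size, so a GTA is not a hybrid automaton in our sense. We get around this by tracking constraints on the clocks instead of their values. These constraints evolve by copying and by bounded increments.

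### 4.1 Difference systems

A *difference system* $\mathcal D$ has finitely many states and real variables $p=(p_1,\dots,p_m)$. Each transition carries a satisfiable conjunction of constraints $y-y'\le c$, where $y,y'$ are among the old variables $p$ and the new variables $p'$. Vectors are considered up to adding the same constant to all coordinates.

Let $R(\mathcal D)$ be the relation of reachability in at least one step. Let $\mathcal D^\varepsilon$ be the system in which every bound $c$ is replaced by $c+\varepsilon$.

**Theorem 12.** *Given $\mathcal D$ and $\varepsilon>0$, one can compute a semilinear $S$ with $R(\mathcal D)\subseteq S\subseteq R(\mathcal D^\varepsilon)$.*

The proof follows cycles of the unfolded constraint graph with a weighted automaton, an idea due to Bozga, Iosif and Lakhnech [8].

*Proof.* Let $F$ be the set of vectors in $\{-1,0,1\}^m$ whose coordinates sum to $0$. For a transition $t$ and $f,f'\in F$, consider the sets of constraints of $t$ whose left-hand sides add up to $f'\cdot p'-f\cdot p$. Let $c_t(f,f')$ be the least sum of right-hand sides of such a set, or $\infty$ if there is none. Every step along $t$ satisfies
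$$f'\cdot p'\le f\cdot p+c_t(f,f').\tag{1}$$

We build a hybrid automaton $\mathcal H$ with a clock $u$ and a variable $r_f$ for each nonzero $f\in F$. The symbol $r_0$ stands for the constant $0$. The location records the state of $\mathcal D$ and which $r_f$ are infinite. The automaton simulates a transition $t$ as follows.

1. Check that $r_f+c_t(f,0)\ge0$ for all $f$.
2. For each $f'\ne0$, guess a vector $g(f')$ that minimizes $r_f+c_t(f,f')$ over $f$, and check the guess by guards. If the minimum is infinite, record this and reset $r_{f'}$.
3. For the other $f'$, assign $r_{f'}:=r_{g(f')}$ simultaneously.
4. Let $u$ grow from $0$ to $1$ at rate $1$, while each finite $r_{f'}$ has rate $c_t(g(f'),f')$. Then reset $u$.

All other locations have invariant $u=0$ and give $u$ the rate $1$, so no time passes there. The updates only copy and reset variables, and they generate a finite monoid.

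Let $S_{\mathcal H}$ be given by Theorem 2 for a small drift $\gamma\le1/2$. Put $((q,p),(q',p'))$ in $S$ if $S_{\mathcal H}$ leads, with positive duration, from $q$ with $r_f=f\cdot p$ to $q'$ with $r_f\ge f\cdot p'$ for all $f$. By (1), the inequalities $r_f\ge f\cdot p$ are preserved along every run of $\mathcal D$, and the checks in step 1 succeed. So $R(\mathcal D)\subseteq S$.

Conversely, take a pair in $S$. It is witnessed by a run of $\mathcal H_\gamma$ that simulates transitions $t_1,\dots,t_n$, with values $r^0,\dots,r^n$. Step 4 lasts between $1-2\gamma$ and $1+2\gamma$. So for $\gamma$ small enough, and for all $f,f'$,
$$r^i_{f'}\le r^{i-1}_f+c_{t_i}(f,f')+\varepsilon\cdot[f'\ne0].\tag{2}$$

Consider unknown vectors $y^0,\dots,y^n$. Impose the constraints of $t_i$ in $\mathcal D^\varepsilon$ on $(y^{i-1},y^i)$. Impose also the *initial* constraints $y^0_a-y^0_b\le p_a-p_b$ and the *final* constraints $y^n_a-y^n_b\le p'_a-p'_b$, for all $a\neq b$. A solution is a run of $\mathcal D^\varepsilon$ from $(q,p)$ to $(q',p')$. A system of difference constraints is solvable if it has no simple cycle of negative weight, so consider a simple cycle.

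Its left-hand sides add up to $0$, and each unknown occurs at most once with each sign. Hence the left-hand sides of its constraints that are initial or belong to $t_1,\dots,t_i$ add up to $f_i\cdot y^i$ for some $f_i\in F$. We now bound the right-hand sides.

- The initial constraints contribute $f_0\cdot p=r^0_{f_0}$.
- The constraints of $t_i$ contribute at least $c_{t_i}(f_{i-1},f_i)+\varepsilon\cdot[f_i\neq0]$, because there is at least one of them when $f_i\ne0$.
- The final constraints contribute $-f_n\cdot p'\ge-r^n_{f_n}$.

By (2), the total is nonnegative. So $S\subseteq R(\mathcal D^\varepsilon)$. ∎

### 4.2 Liveness and MITL

**Theorem 13.** *There is an algorithm that, given any GTA $\mathcal A$, an MITL formula $\varphi$, and rationals $\rho\ge0$ and $\varepsilon>0$, outputs a true statement among the following:*

- *every word of $\mathcal L_\rho(\mathcal A)$ satisfies $\varphi$;*
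- *some word of $\mathcal L_{\rho+\varepsilon}(\mathcal A)$ violates $\varphi$.*

*The same holds when the violating words are given by any timed Büchi automaton. In particular, liveness is decidable up to any jitter.*

*Proof.* Let $\mathcal B$ be a timed Büchi automaton for the violating words, without diagonal constraints and with integer constants at most $M$. Choose an integer $N\ge2/\varepsilon$. Classify delays by the intervals $[j/N,(j+1)/N)$ for $0\le j<N(M+1)$, and $[M+1,\infty)$.

Consider the sequences of pairs (class of the delay, letter) that arise from non-Zeno words of $\mathcal B$. They are accepted by a computable finite Büchi automaton $\mathcal F$. To build it, add to $\mathcal B$ a clock that measures each delay, and apply the region construction [3].

We turn the product of $\mathcal A$ and $\mathcal F$ into a difference system with a Büchi condition. Its states also record which clocks are infinite. Its variables are the current time $p_0$ and the timestamps $p_x=p_0-v(x)$. In these variables:

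- a delay in a given class constrains $p_0'-p_0$;
- jitter moves each $p_x$ by at most $\rho$;
- a guard constrains differences of timestamps;
- a reset sets a timestamp to $p'_0$, and a release sets it to any value at least $p'_0$, or makes the clock infinite;
- a renaming permutes the timestamps.

Eliminating intermediate values preserves difference constraints. So each step is described by a finite disjunction of conjunctions of difference constraints. Keep the satisfiable conjunctions and make their inequalities non-strict. Add a first transition that produces the initial valuations. Call the resulting system $\mathcal D$.

By Hoffman's error bound [16], every solution of one of these conjunctions with its bounds increased by $\gamma$ lies within $O(\gamma)$ of a solution of the conjunction itself. Solutions of the original strict conjunction are dense among the latter. We can therefore compute $\gamma>0$ such that every step of $\mathcal D^\gamma$ is within $\varepsilon/8$ of a true step of the product.

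Compute $S$ from Theorem 12 for this $\gamma$. By Theorem 1, decide whether there are $S$-reachable configurations $s_1,s_2,\dots$ in an accepting state with $(s_i,s_j)\in S$ for all $i<j$.

If there are none, then $\mathcal D$ has no accepting run. So every word of $\mathcal L_\rho(\mathcal A)$ satisfies $\varphi$.

Otherwise $\mathcal D^\gamma$ has an accepting run. Replace each of its steps by a nearby true step. We obtain steps of $\mathcal A$ with jitter $\rho$ and delays $\delta_i$. The target of each step and the source of the next differ by at most $\varepsilon/2$ on each finite clock, and have the same infinite values.

The letters and the classes of the $\delta_i$ are accepted by $\mathcal F$. So some non-Zeno word $w$ of $\mathcal B$ has the same letters and classes, with delays $\delta_i'$. When the class is $[M+1,\infty)$ we may take $\delta'_i=\delta_i$, since $\mathcal B$ cannot distinguish such delays and the word remains non-Zeno. Then $|\delta'_i-\delta_i|\le\varepsilon/2$ for all $i$. Absorbing both discrepancies into the jitter gives $w\in\mathcal L_{\rho+\varepsilon}(\mathcal A)$, and $w$ violates $\varphi$. ∎

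**Corollary 14.** *The infimum of the jitters under which $\mathcal A$ violates $\varphi$ can be approximated to any precision, when it is finite. It is semi-decidable whether $\mathcal A$ satisfies $\varphi$ under some positive jitter.*

*Proof.* Each call to the algorithm shows that the infimum is at least $\rho$ or at most $\rho+\varepsilon$. Calls with $\rho=0,\varepsilon,2\varepsilon,\dots$ locate it within $2\varepsilon$. For the second claim, run the algorithm with $\rho=\varepsilon=1/n$ for $n=1,2,\dots$ until it outputs the first statement. ∎

## 5 The limits of decidability under drift

In this section coefficients are real algebraic numbers. The proof of Theorem 2 only uses exact computation in the ordered field of coefficients, so it applies unchanged.

Fix a finite set $\mathcal P$ of polynomials and a finite set $\mathcal U$ of affine maps of $\mathbb R^n$. Let $\mathcal C(\mathcal P,\mathcal U)$ be the following class of hybrid automata. The variables are grouped into $n$-tuples, and an edge applies to each tuple the identity, a constant map, or a map of $\mathcal U$. Besides linear constraints, guards may compare $p(\ell(x))$ with $0$, where $p\in\mathcal P$ and $\ell$ is affine.

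**Theorem 15.** *Reachability up to drift is decidable for $\mathcal C(\mathcal P,\mathcal U)$ if and only if both of the following hold:*

1. *the real zero set of every $p\in\mathcal P$ is a finite union of affine subspaces;*
2. *$\mathcal U$ generates a finite monoid.*

*Otherwise it is undecidable already for $\varepsilon=1/2$. If condition 1 fails, this is so even with bounded invariants and with resets as the only updates.*

*Proof.* Suppose that both conditions hold. The sign of each $p$ is constant on the cells of a hyperplane arrangement, so the guards are finite unions of polyhedra. Adding finitely many constant maps to a finite monoid keeps it finite. Theorem 2 applies.

For the converse we simulate a two-counter machine, so that the target is reachable in $\mathcal H$ if the machine halts, and unreachable in $\mathcal H_{1/2}$ if it does not. As in Theorem 12, a clock $u$ with invariant $u=0$ stops time in every location where no delay is wanted.

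**An infinite monoid.** A finitely generated semigroup of matrices is finite if each of its elements has finitely many powers [17]. So some product $f$ of maps in $\mathcal U$ has infinitely many powers. Then the origin or some unit vector $a$ has an infinite orbit under $f$.

Represent the counter value $i-j$ by two tuples holding $f^i(a)$ and $f^j(a)$. Increments and decrements apply $f$ to one of them, and the zero test compares them. No time passes, so the drift has no effect.

**A curved guard.** Suppose that an irreducible component $Y$ of the zero set of $p$ is not an affine subspace. The nonsingular points of $Y$ outside the other components form an analytic manifold, and every nonempty open piece of it is Zariski dense in $Y$ [7]. So no such piece is flat, and at some point the zero set is locally a graph over its tangent space with a nonzero second derivative.

Restrict this graph to a suitable tangent line and rescale. We get an affine map $\ell$ such that, for a sufficiently small $c>0$ and every $|s|\le c$, exactly one vector $y$ with $\|y\|\le c$ satisfies $p(\ell(s,y))=0$. This vector satisfies
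$$\|y\|=O(s^2),\qquad y_1=\psi(s),\quad\text{where }\psi(s)=s^2+O(|s|^3).$$
The existence of such an $\ell$ is a first-order statement, so its coefficients can be taken algebraic. The invariants confine all variables to $[-c/2,c/2]$.

We encode counters $n_1,n_2$ by variables $x_0>0$, $x_1$, $x_2$ with $|x_i/x_0-n_i|<1/4$. The zero test is the linear guard $x_i<x_0/2$.

To add $e_i\in\{-1,0,1\}$ to the counters, we enter a location where $x$ has rate $0$ and the clock $u$ has rate $1$. A second copy $x'$ and five auxiliary vectors start at $0$ and have arbitrary rates in $[-1,1]$. The exit guard uses the auxiliary vectors, through the equation $p(\ell(s,y))=0$, to check that
$$x_0'=\psi(x_0),\qquad x_i'=\tfrac14\bigl(\psi(x_i+x_0)-\psi(x_i-x_0)\bigr)+e_i\,\psi(x_0).$$
It also checks that $u$ is at most the largest absolute value among $x'$ and the auxiliary vectors. Then $x$, $u$ and the auxiliary vectors are reset, and $x$ and $x'$ exchange roles.

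Without drift, this step can be completed by moving straight to the required values at full speed. With drift $1/2$, the guard on $u$ bounds the duration by a constant times the square of the norm of $x$ at the exit. Since $c$ is small, $x$ moves by $O(\|x\|^2)$ during the step.

After $t$ steps the counters are at most $t$, so $\|x\|\le(t+1)x_0$. As long as $(t+1)^3x_0$ is small, we obtain
$$0<x_0'\le x_0/2,\qquad x'_i/x'_0=x_i/x_0+e_i+O\bigl((t+1)^3x_0\bigr).$$
Start from $x_0=s_0$ and $x_1=x_2=0$. By induction $x_0\le2^{-t}s_0$, and the accumulated error is $O(s_0)\sum_t(t+1)^32^{-t}$. This is less than $1/4$ for $s_0$ small. So every run of $\mathcal H_{1/2}$ follows the machine faithfully, and $\mathcal H$ can follow it for as long as it runs. ∎

The second construction shows that the bounded state space in results such as [12] does not suffice on its own. When only the flows are perturbed, one circular guard already defeats every verification algorithm.

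## 6 Conclusion

We have shown that the safety restriction on GTA is needed only for perfect clocks. Up to any positive jitter, liveness and MITL model checking are decidable for the whole model. The underlying reason is more general: under drift, hybrid automata with linear guards and a finite monoid of updates have an effectively semilinear reachability relation, up to the tolerance. Neither hypothesis can be weakened.

The main open question is the complexity. Our induction on the rank gives no elementary bound, and we do not know whether a large cost is inherent. It would also be useful to know whether correctness under jitter always has a semilinear inductive invariant, since this would let symbolic tools search for such proofs directly.
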